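# Local factorial domains with finitely many non-finitely generated primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinzer, Rotthaus and Wiegand constructed three-dimensional local UFDs with two-generated maximal ideal whose non-finitely generated primes form an antichain of any given finite size. We replace the antichain by an arbitrary finite poset. We also extend their theorem to every dimension while keeping regularity away from the maximal ideal, and this answers their question about dimension four. We prove that the two extensions cannot be combined. Finally, we determine all finite posets, with heights, that occur as the set of non-finitely generated primes of a finite-dimensional local UFD.

## 1. Introduction

Local rings need not be Noetherian. For a ring $B$, let $\mathcal N(B)$ be the poset of prime ideals that are not finitely generated. Call a local domain $B$ *punctured-regular* if $B_P$ is a regular Noetherian local ring for every nonmaximal prime $P$.

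### Previous results

Non-Noetherian UFDs of small dimension go back to David [D] and Gilmer [G]. Heinzer, Rotthaus and Wiegand found examples in which $\mathcal N(B)$ is completely controlled.

> **Theorem** [HRW, Theorem 4.1]. For every field $k$ and every $m\ge1$ there is a three-dimensional punctured-regular local UFD $B$ with maximal ideal $(x,y)B$ and completion $k[[x,y]]$ that has exactly $m$ primes of height two. These primes form $\mathcal N(B)$.

They also construct a four-dimensional local UFD with a unique prime $Q$ of height three, which is not finitely generated [HRW, Theorem 5.8]. They ask whether $\mathcal N(B)=\{Q\}$ for this ring [HRW, Question 5.10]. These rings are coherent by Rotthaus and Şega [RS].

Non-Noetherian UFDs of higher dimension appear in [AM] and [HRW2]; see also the monograph [HRW3]. Colbert and Loepp [CL] embed every finite poset as a saturated subset of the spectrum of a Noetherian UFD. Tran, Vo and Nguyen [TVN] recently constructed finite-dimensional UFDs that are not Jaffard domains.

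We know of no earlier answer to the question above. Nor do we know of a local UFD of dimension at least four, with finitely generated maximal ideal, for which $\mathcal N(B)$ was shown to be finite and nonempty.

### New results

The first theorem keeps the two-generated maximal ideal.

**Theorem A.** Let $X$ be a nonempty finite poset and $k$ a finite or countable field. There is a local UFD $B$ with $k[x,y]\subset B\subset k[[x,y]]$, maximal ideal $(x,y)B$ and completion $k[[x,y]]$, whose nonmaximal primes of height at least two form a poset isomorphic to $X$. These primes form $\mathcal N(B)$, and $\dim B=\dim X+3$.

The second keeps punctured regularity. Its case $d=3$ is the theorem quoted above.

**Theorem B.** Let $k$ be any field, $d\ge3$ and $m\ge1$. There is a $d$-dimensional coherent punctured-regular local UFD $B$, with maximal ideal $(x,y_1,\dots,y_{d-2})B$ and completion $k[[x,y_1,\dots,y_{d-2}]]$, that has exactly $m$ primes of height $d-1$. These primes form $\mathcal N(B)$.

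The four-dimensional ring of [HRW] is such a ring with $m=1$. Thus [HRW, Question 5.10] has a positive answer.

The third is a complete classification.

**Theorem C.** Let $d\ge2$, let $X$ be a finite poset, and let $h:X\to\mathbb Z$. There is a $d$-dimensional local UFD $B$ with an order isomorphism $X\to\mathcal N(B)$ carrying $h$ to height if and only if:

1. $2\le h(\alpha)\le d$ for all $\alpha$;
2. $\alpha<\beta$ implies $h(\alpha)<h(\beta)$;
3. if $h(\alpha)=d$, then $\alpha$ is the greatest element of $X$.

In that case $B$ can be chosen coherent, catenary and punctured-regular, and containing any prescribed field.

The fourth is a converse to Theorem B.

**Theorem D.** Let $B$ be a punctured-regular local domain with finitely generated maximal ideal, and suppose $\mathcal N(B)$ is finite and nonempty. Then $B$ is coherent, $\dim B\le\dim\widehat B+1$, and
$$\operatorname{depth}\widehat B\le\operatorname{ht}Q\le\dim\widehat B\qquad\text{for all }Q\in\mathcal N(B).$$
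If $\widehat B$ is Cohen–Macaulay, then $\dim B=\dim\widehat B+1$, and $\mathcal N(B)$ is the set of all primes of height $\dim B-1$.

In particular, the maximal ideal of such a ring needs at least $\dim B-1$ generators. So the number of generators in Theorem B is optimal, and a ring as in Theorem A can be punctured-regular only if $X$ is an antichain.

## 2. Preliminaries

Throughout, $K=k(x)$ and $L=k((x))$. We use the classical fact that $L$ has infinite transcendence degree over $K$. The unit ideal has height $\infty$. We also use the following standard results; see [M], [BH].

* **Cohen's theorem.** A ring $B$ with $\mathcal N(B)=\emptyset$ is Noetherian.
* **Nagata's criterion.** If $x$ is a prime element of a domain $B$, $\bigcap_jx^jB=0$, and $B[1/x]$ is a UFD, then $B$ is a UFD.
* **Local flatness criterion.** A local map $A\to C$ of Noetherian local rings is flat if $\operatorname{Tor}_1^A(A/\mathfrak m_A,C)=0$.
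* In a Noetherian local ring $C$, a sequence in $\mathfrak m_C$ with vanishing first Koszul homology is regular. Also, $\operatorname{depth}C\le\operatorname{depth}C_{\mathfrak q}+\dim C/\mathfrak q$ for every prime $\mathfrak q$.

Our basic construction is a form of the one in [HRW].

**Lemma 2.1.** Let $T$ be a Noetherian local domain and $x$ a prime element of $T$. Let $S\subseteq T[1/x]$ be a UFD containing $x$ and $x^{-1}$. Let $W$ be the set of elements of $S$ that are units in $T[1/x]$, and put
$$B=B(S)=W^{-1}S\cap T.$$
Then $B$ is a local UFD dominated by $T$, $B[1/x]=W^{-1}S$, and $xT\cap B=xB$. If $T/xT$ is a localization of the image of $S\cap T$, then $B/xB=T/xT$ and $\widehat B=\widehat T$.

*Proof.* The first two equalities hold because $x$ is a unit of $S$. An element of $W^{-1}S$ that is a unit in $T[1/x]$ is a unit in $W^{-1}S$. Hence an element of $B$ that is a unit in $T$ is a unit in $B$. So $B$ is local and dominated by $T$. Nagata's criterion shows that $B$ is a UFD.

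The ring $B/xB$ is dominated by $T/xT$ and contains the image of $S\cap T$. Under the last hypothesis it therefore equals $T/xT$. Then $B/x^jB=T/x^jT$ for all $j$, so the completions agree. ∎

The next lemma is a form of generic grade reduction; compare [Ho2].

**Lemma 2.2.** Let $C$ be a Cohen–Macaulay domain and $\ell=c_0+c_1U_1+\dots+c_sU_s\in C[U]$. Suppose $(c_1,\dots,c_s)\ne0$ and $\operatorname{ht}(c_0,\dots,c_s)\ge2$. Then $C[U]/(\ell)$ is a Cohen–Macaulay domain containing $C$, and its fraction field is purely transcendental over $\operatorname{Frac}C$.

*Proof.* The quotient is Cohen–Macaulay, and its associated primes have height one in $C[U]$. If one of them met $C$ in a prime $\mathfrak p\neq0$, it would equal $\mathfrak pC[U]$. Then $\mathfrak p$ would have height one and contain every $c_j$, which is impossible. So $C[U]/(\ell)$ embeds in its localization $(\operatorname{Frac}C)[U]/(\ell)$, a polynomial ring over $\operatorname{Frac}C$. ∎

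## 3. Proof of Theorem A

Every finite poset is a prime spectrum [Ho1]. We need control of the residue fields, so we give a construction. In this section $K$ is countably infinite.

**Lemma 3.1.** There is a countable $K$-algebra $D$ with $\operatorname{Spec}D\cong X$ whose maximal ideals all have residue field $K$.

*Proof.* Take an indeterminate $s_\beta$ for each nonmaximal $\beta\in X$. Put $F_\alpha=K(s_\beta:\beta\ge\alpha)$ and $E_\alpha=K(s_\beta:\beta>\alpha)$. If $\alpha<\beta$, then $F_\alpha=E_\alpha(s_\alpha)$ and $F_\beta\subseteq E_\alpha$. Choose distinct $\lambda_\beta\in K$ for $\beta\in X$.

Let $D$ consist of the families $(a_\alpha)\in\prod F_\alpha$ such that, whenever $\alpha<\beta$, the rational function $a_\alpha$ is regular at $s_\alpha=\lambda_\beta$ with value $a_\beta$. By interpolation, a family satisfying these conditions on an upward closed subset of $X$ extends to an element of $D$.

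Let $P_\alpha$ be the kernel of $D\to F_\alpha$. If $\alpha\le\beta$, then $P_\alpha\subseteq P_\beta$. The converse also holds, because some element of $D$ has $a_\beta\ne0$ and $a_\gamma=0$ for all $\gamma\not\le\beta$.

Let $P$ be any prime of $D$. Since $\bigcap P_\alpha=0$, we can choose $\alpha$ maximal with $P_\alpha\subseteq P$. If $\alpha$ is maximal in $X$, then $D/P_\alpha=K$ and $P=P_\alpha$. Otherwise let $O\subset E_\alpha(s_\alpha)$ be the semilocal PID of functions regular at all $\lambda_\beta$ with $\beta>\alpha$, and let $J$ be its Jacobson radical. Then
$$J=\bigcap_{\beta>\alpha}P_\beta/P_\alpha\subseteq D/P_\alpha\subseteq O.$$
If $0\neq a\in P/P_\alpha$, then $J^N\subseteq aJ\subseteq P/P_\alpha$ for large $N$. So $P\supseteq P_\beta$ for some $\beta>\alpha$, a contradiction. Hence $P=P_\alpha$. ∎

Let $\chi_1,\dots,\chi_m:D\to K$ be the residue maps at the maximal ideals, and put $p=\prod_{i=1}^m(y-x^i)$. We build a UFD as a union of extensions in which prime elements stay prime, a device used by Heitmann [He].

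A *stage* $(A,E,\phi)$ consists of:

* a subfield $E\subset L$ finitely generated over $K$;
* a finitely generated $K$-algebra $A$ with $K[y]\subseteq A\subseteq E[y]$, such that $A$ is a Cohen–Macaulay UFD and $E[y,1/p]$ is flat over $A$;
* a $K$-algebra map $\phi:A\to D$ with $\chi_i\phi(a)=a|_{y=x^i}$ for all $a$ and $i$.

An *extension* is a stage $(A',E',\phi')$ with $A\subseteq A'$, $E\subseteq E'$ and $\phi'|_A=\phi$, such that $\pi A'$ is prime and $\pi A'\cap A=\pi A$ for every prime element $\pi$ of $A$. By the Chinese remainder theorem there is a stage with $A=K[y]$ and $E=K$.

**Move 1.** *For $\delta\in D$ there is an extension in which $A'=A[Z]$ is a polynomial ring and $\phi'(Z)=\delta$.*

Choose $g\in K[y]$ with $g(x^i)=\chi_i(\delta)$ for all $i$, and choose $\tau\in L$ transcendental over $E$. Put $Z=g+\tau p$ and $E'=E(\tau)$. Then $E'[y,1/p]$ is a localization of the polynomial ring $E[y,1/p][Z]$, so it is flat over $A[Z]$. The other conditions are clear.

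**Move 2.** *If $a,b$ are nonassociate prime elements of $A$ and $c\in\ker\phi$, there is an extension with $c\in\sqrt{(a,b)A'}$.*

We may assume $(a,b)\ne A$. The minimal primes of $(a,b)$ have height two. By prime avoidance, choose $u\in A$ lying in exactly those that do not contain $c$. Use Move 1 to adjoin $Z$ with $\phi(Z)=0$. Then $c_1=c+uZ$ lies in $\ker\phi$ and in no minimal prime of $(a,b)A[Z]$. A prime containing $a,b,c_1$ contains $c$ or $u$, and hence contains $c$. Replacing $A$ by $A[Z]$ and $c$ by $c_1$, we may assume
$$\operatorname{ht}(a,b,c)\ge3.$$

The ring $G=E[y,1/p]$ is one-dimensional and flat over $A$. By going down, $(a,b)G=G$, so $p^N\in(a,b)E[y]$ for some $N$. Since $\phi(c)=0$, we have $c\in pE[y]$. Therefore
$$c^{N+1}=aU_0+bV_0\qquad\text{with }U_0,V_0\in pE[y].$$
Put
$$A'=A[U,V]/(aU+bV-c^{N+1}).$$

Let $\pi$ be a prime element of $A$. In $A/\pi A$, the ideal $(a,b)$ is nonzero and $(a,b,c)$ has height at least two. Apply Lemma 2.2 to $A$ and to $A/\pi A$. It shows that $A'$ is a Cohen–Macaulay domain, that $\pi A'$ is prime, and that $\pi A'\cap A=\pi A$. Since $a$ is prime in $A'$ and $A'[1/a]=A[1/a][V]$, the ring $A'$ is a UFD.

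Choose $\tau\in L$ transcendental over $E$, put $E'=E(\tau)$, and map $A'$ to $E'[y]$ by
$$U\mapsto U_0+\tau pb,\qquad V\mapsto V_0-\tau pa.$$
The induced map $G\otimes_AA'\to G[\tau]$ is an isomorphism. Indeed, if $ra+sb=1$ in $G$, its inverse sends $\tau$ to $\big(s(U-U_0)-r(V-V_0)\big)/p$. So $E'[y,1/p]$ is flat over the domain $A'$. In particular $A'\to E'[y]$ is injective. Setting $\phi'(U)=\phi'(V)=0$ gives the required extension.

**The limit.** Each stage is countable, and a triple $(a,b,c)$ eligible for Move 2 remains eligible in every extension. By dovetailing we obtain a chain of extensions $A_0\subseteq A_1\subseteq\cdots$ such that:

* Move 1 is applied to every $\delta\in D$, and at least twice to $\delta=0$;
* Move 2 is eventually applied to every eligible triple of every stage.

Let $S=\bigcup A_j\subseteq L[y]$. Prime elements of the $A_j$ stay prime in $S$. Hence $S$ is a UFD, and up to units these are all its prime elements. The map $\phi:S\to D$ is surjective. Let $I$ be its kernel.

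A prime of $S$ of height at least two contains two nonassociate prime elements, so it contains $I$ by Move 2. Conversely, $I$ contains two nonassociate prime elements by Move 1. Thus the primes of $S$ of height at least two are exactly those containing $I$. They form a poset isomorphic to $X$.

Let $T=k[y]_{(y)}[[x]]$, so that $S\subseteq L[y]\subseteq T[1/x]$, and put $B=B(S)$. By Lemma 2.1, $B$ is a local UFD with $B/xB=k[y]_{(y)}$ and $\widehat B=k[[x,y]]$. The only primes containing $x$ are $xB$ and the maximal ideal $(x,y)B$.

Evaluation at $y=x^i$ extends to a map $T[1/x]\to L$. So for $w\in W$ all the $\chi_i\phi(w)$ are nonzero, and $\phi(w)$ is a unit of $D$. Hence every prime of $S$ containing $I$ survives in $W^{-1}S=B[1/x]$. The nonmaximal primes of $B$ of height at least two therefore form a copy of $X$, and $\dim B=\dim X+3$. The other nonmaximal primes are principal.

Finally, let $Q$ be a nonmaximal prime of height at least two. Since $x\notin Q$, the module $Q/xQ$ embeds in the discrete valuation ring $B/xB$, so it is cyclic. If $Q$ were finitely generated, Nakayama's lemma would make it principal, which is false. ∎

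## 4. A criterion for finite generation

A *triple* $(B,T,x)$ consists of a local map $B\to T$ of local rings and an element $x\in\mathfrak m_B$ such that:

* $T$ is Noetherian, and $B_P$ is Noetherian for every prime $P\not\ni x$;
* $x$ is a nonzerodivisor on $B$ and on $T$, and $B/xB\to T/xT$ is bijective.

Write $\mathfrak q^c$ for the contraction to $B$ of a prime $\mathfrak q$ of $T$.

By induction, $B/x^jB=T/x^jT$ for all $j$. Hence $\widehat B=\widehat T$, and $M\otimes_BT=M$ whenever $M[1/x]=0$. The primes $P$ of $B$ containing $x$ are finitely generated, and they correspond to the primes of $T$ containing $x$ under $P\mapsto PT$. Moreover:

$$\text{every prime }P\not\ni x\text{ of }B\text{ lies in }\mathfrak q^c\text{ for some prime }\mathfrak q\not\ni x\text{ of }T.\tag{1}$$

Indeed, otherwise $x^j\in PT$ for some $j$. Then $x^j\in P+x^{j+1}B$, so $x^j(1-xb)\in P$ for some $b\in B$, a contradiction.

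The following proposition refines the flatness criterion for the Noetherian property [HRW, Theorem 3.1] to a test for individual submodules.

**Proposition 4.1.** Let $(B,T,x)$ be a triple, $F$ a finite free $B$-module, and $N\subseteq F$ a submodule. Suppose $x$ is a nonzerodivisor on $M=F/N$. Then $N$ is finitely generated if and only if $\operatorname{Tor}_1^B(M,T_{\mathfrak q})=0$ for every prime $\mathfrak q\not\ni x$ of $T$.

*Proof.* Put $H=\operatorname{Tor}_1^B(M,T)=\ker(N\otimes T\to F\otimes T)$. We have $\operatorname{Tor}_i^B(M,B/xB)=0$ for $i\ge1$. The exact sequence
$$0\to T\xrightarrow{\,x\,}T\to B/xB\to0$$
therefore shows that $x$ acts bijectively on $H$. So the stated condition is equivalent to $H=0$.

If $N$ is finitely generated, then $H$ is a finite $T$-module, and $H=0$ by Nakayama's lemma.

Conversely, suppose $H=0$. Then $N\otimes T$ is a finite $T$-module. Since $N/xN$ embeds in the Noetherian module $F/xF$, there is a finitely generated $N_0\subseteq N$ with $N=N_0+xN$. Put $N'=N/N_0$. Then $N'=xN'$, so $N'\otimes T=0$ by Nakayama's lemma.

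For $\mathfrak q\not\ni x$, the module $N'_{\mathfrak q^c}$ is finite over the Noetherian ring $B_{\mathfrak q^c}$. It vanishes after base change along the local map $B_{\mathfrak q^c}\to T_{\mathfrak q}$, so it is zero. By (1), $N'[1/x]=0$. Hence $N'=N'\otimes T=0$. ∎

The acyclicity lemma of Peskine and Szpiro [PS, Lemme 1.8] implies the following. Over a Noetherian local ring $C$, a complex $0\to F_s\to\dots\to F_0$ of finite free modules with $s\le\operatorname{depth}C$ is acyclic if its homology in positive degrees has finite length.

**Lemma 4.2.** Let $A\to C$ be a local map of Noetherian local rings such that $C_{\mathfrak p}$ is flat over $A$ for every nonmaximal prime $\mathfrak p$. If $M$ is a finite $A$-module with $\operatorname{pd}_AM\le\operatorname{depth}C$, then $\operatorname{Tor}_1^A(M,C)=0$.

*Proof.* Tensor a minimal free resolution of $M$ with $C$ and apply the acyclicity lemma. ∎

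For a triple, let $\Sigma$ be the set of primes $\mathfrak q\not\ni x$ of $T$ such that $T_{\mathfrak q}$ is not flat over $B$. Call the triple *admissible* if $B_P$ is regular for all $P\not\ni x$ and every $\mathfrak q\in\Sigma$ satisfies
$$\dim T/\mathfrak q=1,\qquad\operatorname{depth}T_{\mathfrak q}=\operatorname{ht}\mathfrak q^c-1.\tag{2}$$
When $B_{\mathfrak q^c}$ is regular, a prime $\mathfrak q\not\ni x$ satisfying (2) automatically lies in $\Sigma$, because flat local maps do not lower depth.

**Theorem 4.3.** Let $(B,T,x)$ be admissible, and put $e=\dim T$.

(a) $\mathcal N(B)=\{\mathfrak q^c:\mathfrak q\in\Sigma\}$, and $B$ is coherent.

(b) If $P\ni x$ is a nonmaximal prime, then $B_P$ is Noetherian and has the same completion as $T_{PT}$.

(c) Every $Q\in\mathcal N(B)$ satisfies $\operatorname{depth}T\le\operatorname{ht}Q\le e$. All other nonmaximal primes have height at most $e-1$. If some $Q\in\mathcal N(B)$ has height $e$, then $\dim B=e+1$. Otherwise $\dim B=e$.

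(d) If $T$ is a catenary domain and $B$ is a punctured-regular domain of dimension $e$, then $B$ is catenary.

*Proof.* (a) Let $\mathfrak q\in\Sigma$, $Q=\mathfrak q^c$ and $h=\operatorname{ht}Q$. By (2), no prime strictly inside $\mathfrak q$ lies in $\Sigma$. So Lemma 4.2 applies to $B_Q\to T_{\mathfrak q}$ and to every finite $B_Q$-module of projective dimension at most $h-1$. By the Auslander–Buchsbaum formula, these modules include $B_Q/PB_Q$ for all primes $P\subsetneq Q$, and all ideals of $B_Q$.

Thus $\operatorname{Tor}_1^B(B/P,T_{\mathfrak q})=0$ for every prime $P\ne Q$, the case $P\not\subseteq Q$ being trivial. Also $\operatorname{Tor}_1^B(I,T_{\mathfrak q})=0$ for every ideal $I$.

On the other hand, $\operatorname{Tor}_1^B(B/Q,T_{\mathfrak q})$ is the first Koszul homology, on $T_{\mathfrak q}$, of a regular system of parameters of $B_Q$. It is nonzero because $\operatorname{depth}T_{\mathfrak q}<h$.

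For $\mathfrak q\notin\Sigma$ with $x\notin\mathfrak q$, all these Tor modules vanish by flatness. Proposition 4.1 with $M=B/P$ now determines $\mathcal N(B)$. With $M$ a finitely generated ideal, it gives coherence.

(b) The triple $(B_P,T_{PT},x)$ has empty $\Sigma$, since by (2) no member of the original $\Sigma$ lies in $PT$. Apply (a) and Cohen's theorem.

(c) For $\mathfrak q\in\Sigma$,
$$\operatorname{depth}T\le\operatorname{depth}T_{\mathfrak q}+1=\operatorname{ht}\mathfrak q^c\le\operatorname{ht}\mathfrak q+1\le e.$$
Let $P\notin\mathcal N(B)$ be nonmaximal. If $x\in P$, then $\operatorname{ht}P\le e-1$ by (b). Otherwise choose $\mathfrak q$ as in (1). If $\mathfrak q\notin\Sigma$, then $\operatorname{ht}P\le\operatorname{ht}\mathfrak q\le e-1$ by flatness. If $\mathfrak q\in\Sigma$, then $P\subsetneq\mathfrak q^c$, and again $\operatorname{ht}P\le e-1$. Since also $\dim B\ge\dim B/xB+1=e$, the dimension is as stated.

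(d) The localizations at nonmaximal primes are catenary domains. So it suffices to show that $\operatorname{ht}P=e-1$ whenever $\dim B/P=1$. If $x\in P$, this follows from (b).

If $x\notin P$, then (1) gives $P=\mathfrak q^c$ with $x\notin\mathfrak q$. The ring $T/(PT+xT)=B/(P+xB)$ has dimension zero, so $\dim T/PT\le1$. Thus $\mathfrak q$ is minimal over $PT$ and has height $e-1$. Krull's height theorem, applied to a system of parameters of $B_P$, gives $\operatorname{ht}\mathfrak q\le\operatorname{ht}P$. Hence $\operatorname{ht}P=e-1$. ∎

## 5. Proof of Theorem D

By prime avoidance, choose $x\in\mathfrak m_B$ outside every member of $\mathcal N(B)$. Then $x\neq0$, and $B/xB$ is Noetherian by Cohen's theorem. The $x$-adic completion $T$ of $B$ is therefore a Noetherian local ring with $T/xT=B/xB$ [St, Tags 05GG, 05GH]. Taking the limit of the injections $x:B/x^jB\to B/x^{j+1}B$ shows that $x$ is a nonzerodivisor on $T$. So $(B,T,x)$ is a triple.

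Since $\widehat B=\widehat T$, all the assertions follow from Theorem 4.3(a) and (c) once we show that the triple is admissible. Proposition 4.1 and the local flatness criterion give
$$\mathfrak q\in\Sigma\ \Longrightarrow\ \mathfrak q^c\in\mathcal N(B).\tag{3}$$

Let $\mathfrak q\in\Sigma$, and suppose $\dim T/\mathfrak q\ge2$. The finitely many minimal primes of $\mathfrak q+xT$ are then nonmaximal, and so are their contractions. Choose $y\in\mathfrak m_B$ outside these contractions and outside every member of $\mathcal N(B)$. Let $\mathfrak q'$ be minimal over $\mathfrak q+yT$. Since $\operatorname{ht}(\mathfrak q'/\mathfrak q)\le1$, the choice of $y$ forces $x\notin\mathfrak q'$. As $T_{\mathfrak q}$ is a localization of $T_{\mathfrak q'}$, we get $\mathfrak q'\in\Sigma$. This contradicts (3), because $y\in\mathfrak q'$. Hence $\dim T/\mathfrak q=1$ for every $\mathfrak q\in\Sigma$.

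Now fix $\mathfrak q\in\Sigma$ and put $Q=\mathfrak q^c$ and $h=\operatorname{ht}Q$. By the last paragraph, Lemma 4.2 applies to $B_Q\to T_{\mathfrak q}$. If $\operatorname{depth}T_{\mathfrak q}\ge h$, that lemma and the local flatness criterion would make this map flat. So $\operatorname{depth}T_{\mathfrak q}\le h-1$.

For the reverse inequality we may assume $h\ge2$. Let $a_1,\dots,a_h$ be a regular system of parameters of $B_Q$. The primes
$$(a_1-a_h^j,\,a_2,\dots,a_{h-1})B_Q,\qquad j\ge1,$$
are distinct. So one of them is $PB_Q$ for a finitely generated prime $P$ of $B$. By Proposition 4.1, $\operatorname{Tor}_1^B(B/P,T_{\mathfrak q})=0$. This module is the first Koszul homology of the $h-1$ displayed generators on $T_{\mathfrak q}$. Hence $\operatorname{depth}T_{\mathfrak q}\ge h-1$, and (2) holds. ∎

## 6. Generic flatness and the proof of Theorem B

Let $R$ be a local domain essentially of finite type over $k$, let $x$ be a prime element of $R$, and let $T$ be the $x$-adic completion of $R$. Then $T$ is a quotient of a regular local ring, so it is catenary. It is a domain, because the prime ideal $xT$ is generated by a nonzerodivisor. We have $K\subseteq R[1/x]$ and $L\subseteq T[1/x]$. For a $K$-algebra $\Lambda$, write $R_\Lambda=R[1/x]\otimes_K\Lambda$.

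**Lemma 6.1.** Let $K\subseteq E\subseteq L$ be a field, let $g_1,\dots,g_s\in R$ be not all zero, and let $a_1,\dots,a_N\in R_E$. Let $\tau_{ij}\in L$ be algebraically independent over $E$, and put
$$f_i=a_i+\sum_j\tau_{ij}g_j\in T[1/x].$$
If a prime $\mathfrak q$ of $T$ contains neither $x$ nor the ideal $(g_1,\dots,g_s)$, then the map
$$R[1/x][Y_1,\dots,Y_N]\to T_{\mathfrak q},\qquad Y_i\mapsto f_i,$$
is flat. In particular, taking $\mathfrak q=0$, the $f_i$ are algebraically independent over $R$.

*Proof.* The ring $R\otimes_{k[x]}k[[x]]$ is Noetherian, and its $x$-adic completion is $T$. So $T[1/x]$ is flat over $R_L$. The field $L$ is flat over its subring $E[\tau]$, so $T[1/x]$ is flat over the polynomial ring $R_E[\tau]$.

Choose $j$ with $g_j\notin\mathfrak q$. Then $R_E[1/g_j][\tau]$ is a polynomial ring over $R_E[1/g_j]$ in $f_1,\dots,f_N$ and the $\tau_{il}$ with $l\ne j$. It is therefore flat over $R[1/x][Y]$. ∎

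**Proof of Theorem B.** Put $n=d-2$ and $R=k[x,y_1,\dots,y_n]_{(x,y_1,\dots,y_n)}$. Then $T$ is regular of dimension $n+1$. Let $J=(g_1,\dots,g_s)$ be any ideal of $R$ with exactly $m$ minimal primes $\mathfrak r_1,\dots,\mathfrak r_m$, each of height $n$ and not containing $x$. For example, take
$$J=\Big(\prod_{i=1}^m(y_1-x^i),\ y_2,\dots,y_n\Big).$$
Choose $\tau_1,\dots,\tau_s\in xk[[x]]$ algebraically independent over $K$, and put
$$f=\sum_j\tau_jg_j,\qquad S=R[1/x][f],\qquad B=B(S).$$
By Lemma 6.1, $S$ is a polynomial ring over $R[1/x]$, so it is a regular UFD. By Lemma 2.1, $B$ is a local UFD with the stated maximal ideal and completion, and $(B,T,x)$ is a triple.

Let $\mathfrak q\not\ni x$ be a prime of $T$. If $J\not\subseteq\mathfrak q$, then $\mathfrak q\notin\Sigma$ by Lemma 6.1. If $J\subseteq\mathfrak q$, then $\dim T/\mathfrak q=1$, $\operatorname{depth}T_{\mathfrak q}=n$, and $\mathfrak q\cap R=\mathfrak r_i$ for some $i$. The contraction of $\mathfrak qT[1/x]$ to $S$ is then the maximal ideal $(\mathfrak r_i,f)S$, which has height $n+1$. So (2) holds. Every $i$ occurs, because $T$ is faithfully flat over $R$.

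Thus the triple is admissible. By Theorem 4.3, $B$ is coherent and punctured-regular of dimension $n+2$, and $\mathcal N(B)$ consists of $m$ primes, which are all the primes of height $n+1$.

It remains to identify the ring $B'$ of [HRW, Example 5.1]. It is built from $R=k[x,y,z]_{(x,y,z)}$ and $f=y\tau+z\sigma$, which is our case $J=(y,z)$. By [HRW, Proposition 3.2 and Remarks 3.3], $B'$ is local and dominated by $T$, $x^jT\cap B'=x^jB'$ for all $j$, and $B'[1/x]$ is a localization of $R[f]$. Hence $B'=B'[1/x]\cap T$ and $B'[1/x]\subseteq W^{-1}S$.

Each $w\in W$ has the form $x^ju$ with $j\in\mathbb Z$ and $u$ a unit of $T$. Then $u\in B'[1/x]\cap T=B'$, so $u$ is a unit of $B'$. Therefore $B'[1/x]=W^{-1}S$ and $B'=B$. ∎

## 7. Proof of Theorem C

The three conditions are necessary, since in a UFD every prime of height at most one is principal. For sufficiency we may enlarge the prescribed field, so let $k$ be algebraically closed. In view of (2), we need a ring with points of prescribed depths and a configuration of primes of prescribed heights.

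### 7.1. Two auxiliary constructions

We use Bertini's theorem in the following form [J, §6]. A general hyperplane section of an integral projective $k$-variety of dimension at least two is integral, and it is smooth wherever the variety is smooth.

**Lemma 7.1.** Let $n\ge2$, $m\geq 1$ and $1\le t_1,\dots,t_m\le n-1$. There is an $(n+1)$-dimensional local domain $R$, the localization of an affine algebra $k[x,v_1,\dots,v_r]$ at the maximal ideal $(x,v_1,\dots,v_r)$, such that:

* $x$ is a prime element, and $R_{\mathfrak p}$ is regular for every nonmaximal prime $\mathfrak p\ni x$;
* there are distinct primes $\mathfrak r_1,\dots,\mathfrak r_m$ with $R/\mathfrak r_i=k[x]_{(x)}$ and $\operatorname{depth}R_{\mathfrak r_i}=t_i$.

*Proof.* For $1\le t\le n-1$ we first construct an integral projective variety $Z_t$ of dimension $n$ that is smooth away from one point and has depth $t$ at that point. It is the projective cone $\operatorname{Proj}A[w]$, with $\deg w=1$, over the following graded ring $A$.

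For $t=1$, take $A=k+(y_1,\dots,y_n)^2k[y_1,\dots,y_n]$. It has finite nonzero colength in the polynomial ring, so it is smooth away from the vertex and has depth one there.

For $t\ge2$, let $Y\subset\mathbb P^t$ be a smooth hypersurface of degree $t+1$, let $V=Y\times\mathbb P^{n-t}$, and let $A=\bigoplus_jH^0(V,\mathcal O(j,j))$. The local cohomology of $A$ at the vertex vanishes in degrees $0$ and $1$. In degree $i+1\geq 2$ it is $\bigoplus_jH^i(V,\mathcal O(j,j))$. By the Künneth formula this is zero for $0<i<t-1$, while $H^{t-1}(V,\mathcal O)\ne0$. So the depth is $t$.

Embed $\Pi=Z_{t_1}\times\dots\times Z_{t_m}$ in a projective space. Let $\Pi_i$ be the locus where the $i$-th coordinate is the vertex. It has dimension $c=n(m-1)$. Let $Z$ be the section of $\Pi$ by $c$ general hyperplanes, and let $H$ be a general hyperplane section of $Z$.

By Bertini's theorem, all the successive sections, including $Z$ and $H$, are integral, and $Z$ is smooth outside $\bigcup\Pi_i$. By dimension count, the sets $Z\cap\Pi_i$ are finite, nonempty, pairwise disjoint, and disjoint from $H$. Choose $z_i\in Z\cap\Pi_i$. At $z_i$ the variety $\Pi$ has depth $t_i+c$, and the $c$ hyperplanes form a regular sequence. So $Z$ has depth $t_i$ at $z_i$.

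Let $\Gamma=\bigoplus_{j\ge0}H^0(Z,\mathcal O(j))$, a finitely generated graded domain of dimension $n+1$. Let $x\in\Gamma_1$ define $H$. Then $\Gamma/x\Gamma$ embeds in the domain $\bigoplus_jH^0(H,\mathcal O(j))$, so $x$ is prime.

Let $R$ be the local ring of $\Gamma$ at the vertex, and let $\mathfrak r_i$ be the ideal of the line over $z_i$. Since $x$ does not vanish at $z_i$, we have $R/\mathfrak r_i=k[x]_{(x)}$. Away from the vertex, $\operatorname{Spec}\Gamma$ is a $\mathbb G_m$-bundle over $Z$. This gives the assertions on regularity and depth. ∎

**Lemma 7.2.** Let $h:X\to\mathbb Z_{>0}$ be strictly increasing. There are a polynomial ring $S_0=K[Y_1,\dots,Y_M]$ and primes $\mathfrak p_\alpha$ of height $h(\alpha)$ such that $\mathfrak p_\alpha\subseteq\mathfrak p_\beta$ if and only if $\alpha\le\beta$. Moreover, each $\mathfrak p_\alpha$ is the kernel of evaluation at a point $\eta_\alpha\in L^M$.

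*Proof.* For the last assertion it suffices to make each residue field purely transcendental over $K$. We use induction on $|X|$. Let $\alpha$ be minimal, and suppose the primes for $X\setminus\{\alpha\}$ have been constructed in $S_0$. The ideal
$$J=\bigcap_{\beta>\alpha}\mathfrak p_\beta=(c_1,\dots,c_s)$$
has height greater than $h(\alpha)$. Here an empty intersection is $S_0$.

Adjoin variables $U_{ij}$ for $1\le i\le h(\alpha)$ and $1\le j\le s$, and extend the old primes. Let $\mathfrak p_\alpha$ be generated by the forms $\ell_i=\sum_jc_jU_{ij}$. Modulo $\ell_1,\dots,\ell_i$, with $i<h(\alpha)$, the ideal $J$ has height $\operatorname{ht}J-i\ge2$. So Lemma 2.2 applies successively. It shows that $\mathfrak p_\alpha$ is a prime of height $h(\alpha)$ with purely transcendental residue field, and that $\mathfrak p_\alpha\cap S_0=0$.

In particular, $\mathfrak p_\alpha$ contains no old prime. It lies in the extension of $\mathfrak p_\gamma$ if and only if $J\subseteq\mathfrak p_\gamma$, that is, if and only if $\alpha<\gamma$. ∎

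### 7.2. The case $h\le d-1$

If $X$ is empty, take $B=T$ regular local of dimension $d$ containing $k$, with $x$ a regular parameter. Otherwise $d\ge3$. Apply Lemma 7.1 with $n=d-1$ and $t_\alpha=h(\alpha)-1$, and let $T$ be the $x$-adic completion of $R$. It is regular at all nonmaximal primes containing $x$.

The ideals $\mathfrak q_\alpha=\mathfrak r_\alpha T$ are prime, with $T/\mathfrak q_\alpha=k[[x]]$. By flatness, $\operatorname{depth}T_{\mathfrak q_\alpha}=h(\alpha)-1$. Let $\epsilon_\alpha:T[1/x]\to L$ be the quotient map. It is the identity on $L$ and maps $R[1/x]$ onto $K$. By the Chinese remainder theorem, choose $u_\alpha\in R[1/x]$ with $\epsilon_\beta(u_\alpha)=\delta_{\alpha\beta}$. Write $\bigcap\mathfrak r_\alpha=(g_1,\dots,g_s)$.

Take $\mathfrak p_\alpha$ and $\eta_\alpha$ from Lemma 7.2, and let $E_0$ be the field generated over $K$ by all the coordinates $\eta_{\alpha i}$. Choose elements $\sigma_l,\tau_{ij}\in xk[[x]]$ algebraically independent over $E_0$, and put
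$$f_i=\sum_\alpha\eta_{\alpha i}u_\alpha+\sum_j\tau_{ij}g_j\quad(1\le i\le M),$$
$$f_{M+l}=v_l+\sigma_l+\sum_j\tau_{M+l,j}\,g_j\quad(1\le l\le r).$$
Apply Lemma 6.1 with $E=E_0(\sigma_1,\dots,\sigma_r)$. It shows that $S=K[f_1,\dots,f_{M+r}]$ is a polynomial ring, and that $T_{\mathfrak q}$ is flat over $S$ for every $\mathfrak q\not\ni x$ other than the $\mathfrak q_\alpha$.

Since $f_{M+l}\in T$ and $f_{M+l}\equiv v_l \pmod{xT}$, all of Lemma 2.1 applies. Thus $B=B(S)$ is a local UFD and $(B,T,x)$ is a triple.

We have $\epsilon_\alpha(f_i)=\eta_{\alpha i}$ for $i\le M$. The elements $\epsilon_\alpha(f_{M+l})=\epsilon_\alpha(v_l)+\sigma_l$ are algebraically independent over $E_0$. So, identifying $Y_i$ with $f_i$, the kernel of $\epsilon_\alpha|_S$ is $\mathfrak p_\alpha S$. Hence the primes $\mathfrak q_\alpha^c$ have heights $h(\alpha)$ and are ordered like $X$.

Each $\mathfrak q_\alpha$ therefore satisfies (2), and the triple is admissible with $\Sigma=\{\mathfrak q_\alpha\}$. By Theorem 4.3, $\mathcal N(B)=\{\mathfrak q_\alpha^c\}$, and $B$ is coherent, punctured-regular, $d$-dimensional and catenary.

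### 7.3. The case where $X$ has a greatest element of height $d$

Call an admissible triple $(B,T,x)$ *good* if:

* $T$ is a domain and a quotient of a regular local ring, and $x$ is prime in $T$;
* $B\subseteq T$ is a punctured-regular UFD, and $\dim B=\dim T=d$.

By Theorem 4.3, $B$ is then coherent and catenary. Section 7.2 gives a good triple $(B_0,T_0,x)$ for $X$ with its greatest element removed. We enlarge it so that the maximal ideal becomes the only new non-finitely generated prime.

**One step.** Let $(B,T,x)$ be good, with $\mathfrak m_B=(b_1,\dots,b_s)$ and $b_1=x$. For a local $B$-algebra $A$ with $\mathfrak m_A=\mathfrak m_BA$, put
$$A^\sharp=A[U_1,\dots,U_s]_{\mathfrak m_AA[U]}[\theta]\Big/\Big(\theta^2-\sum_jb_jU_j\Big).$$
This construction has the following properties.

(i) $A^\sharp$ is local and faithfully flat over $A$, with closed fibre $(A/\mathfrak m_A)(U)[\theta]/(\theta^2)$. In particular it preserves the dimension of Noetherian rings. It commutes with quotients and preserves local inclusions of domains.

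(ii) If $A$ is a domain and not a field, then $\sum b_jU_j$ is a nonzero linear form. It is not a square in $(\operatorname{Frac}A)(U)$, so $A^\sharp$ is a domain. Consequently, nonmaximal primes extend to nonmaximal primes.

(iii) Solving for $U_j$ shows that $A^\sharp[1/b_j]$ is a localization of a polynomial ring over $A[1/b_j]$.

By (i) and (ii), $B^\sharp\subseteq T^\sharp$ are domains, and $B^\sharp/xB^\sharp=T^\sharp/xT^\sharp$ is a domain, since $d\geq2$. By (iii) and Nagata's criterion, $B^\sharp$ is a punctured-regular UFD. So $(B^\sharp,T^\sharp,x)$ is a triple.

Extending a nonmaximal prime of $B$ or $T$ gives, after localizing, a flat local map of Noetherian rings whose closed fibre is a field. So the extension preserves height and depth. For $\mathfrak q\in\Sigma$, the prime $\mathfrak qT^\sharp$ contracts to $\mathfrak q^cB^\sharp$ by (i), and it therefore satisfies (2). It is the only prime of $T^\sharp$ over $\mathfrak q$, because $\dim T^\sharp/\mathfrak qT^\sharp=1$. At all other primes not containing $x$, the ring $T^\sharp$ is flat over $B^\sharp$, because it is a localization of $T\otimes_BB^\sharp$.

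By Theorem 4.3, $(B^\sharp,T^\sharp,x)$ is good and
$$\mathcal N(B^\sharp)=\{QB^\sharp:Q\in\mathcal N(B)\}.\tag{4}$$

**The limit.** Put $B_{i+1}=B_i^\sharp$ and $B_\infty=\bigcup B_i$. This ring is local and faithfully flat over each $B_i$. It is a UFD, because prime elements stay prime by (ii). It is coherent, because every finitely generated ideal is extended from a coherent ring $B_i$ along a flat map.

If its maximal ideal were finitely generated, it would equal $\mathfrak m_{B_i}B_\infty$ for some $i$. Faithful flatness would then give $\mathfrak m_{B_i}B_{i+1}=\mathfrak m_{B_{i+1}}$, contrary to (i).

Nonmaximal primes of $B_i$ extend to nonmaximal primes of $B_\infty$. Conversely, let $P$ be a nonmaximal prime of $B_\infty$, and put $P_i=P\cap B_i$. For large $i$ the prime $P_i$ is nonmaximal, and $P_iB_{i+1}\subseteq P_{i+1}$ is a prime of height $\operatorname{ht}P_i$. These heights are bounded by $d-1$, so eventually $P_iB_{i+1}=P_{i+1}$. Thus $P=P_iB_\infty$ for large $i$.

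It follows that every finite chain of nonmaximal primes is extended from some $B_i$. Hence extension to $B_\infty$ preserves heights of nonmaximal primes, and $\dim B_\infty=d$. By faithful flatness, $P_iB_\infty$ is finitely generated if and only if $P_i$ is. By (4), $\mathcal N(B_\infty)$ consists of the maximal ideal and the extensions of the members of $\mathcal N(B_0)$. So $B_\infty$ realizes $(X,h)$.

Let $P$ be nonmaximal. Every prime of $(B_\infty)_P$ is extended from one of the regular local rings $(B_i)_{P_i}$. So $(B_\infty)_P$ is Noetherian by Cohen's theorem. It is regular, because its maximal ideal is generated by $\operatorname{ht}P$ elements.

Finally, if $\dim B_\infty/P=1$, then $\dim B_i/P_i=1$ for large $i$, so $\operatorname{ht}P=d-1$. As in Theorem 4.3(d), $B_\infty$ is catenary. ∎
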